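\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\mathrm{max}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
\title{A Short Proof of Global Existence and Boundedness for a
Keller--Segel-type Model with Density-suppressed Motilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fujie and Jiang on the Neumann problem for
\[
u_t=\Delta(\gamma(v)u),\qquad v_t-\Delta v+v=u
\]
in a smooth bounded planar domain. It says that classical solutions are global
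whenever the motility $\gamma$ decreases to zero, and bounded if $1/\gamma$ grows
at most polynomially. The proof covers every sub-exponential motility.

The time-independent bound for the signal comes from one comparison with a heat
equation of constant diffusivity. This yields $M\le C+C|\log\gamma(2M+K)|$ for the
maximum $M$ of $(I-\Delta)^{-1}u$. A single differential inequality then bounds
$u$ in $L^2$. Neither maximal regularity, nor H\"older estimates, nor the uniform
Gronwall lemma is needed. From the same lemmas we also derive the two companion
theorems of Fujie and Jiang, on boundedness in three dimensions and on the
critical mass for $\gamma(v)=e^{-v}$.
\end{abstract}

\section{Introduction}
In the model of stripe formation of \cite{Fu,Liu}, bacteria of density $u$ secrete
a signal of concentration $v$ which slows them down. Without population growth,
the model takes the form
\begin{equation}\label{sys}
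\begin{cases}
u_t=\Delta(\gamma(v)u),&x\in\Omega,\ t>0,\\
v_t-\Delta v+v=u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a smooth bounded domain and the motility $\gamma$
decreases to zero. The first equation degenerates where $v$ is large. One must
therefore bound $v$ first, and then pass from $v$ to $u$.

Tao and Winkler \cite{TW} treated motilities that stay away from zero. For
vanishing motilities, Fujie and Jiang \cite{FJ0,FJ} introduced the function
$w=(I-\Delta)^{-1}u$ and showed that it grows at most exponentially and dominates
$v$. In \cite{FJ} they obtained the following results.
\begin{enumerate}[(I)]
\item For $n=2$ all solutions are global, and they are bounded if $1/\gamma$ has
polynomial growth (Theorem \ref{TH1}).
\item For $n=3$ they are global and bounded if $1/\gamma$ is concave
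(Theorem \ref{TH2}).
\item For $n=2$ and $\gamma(v)=e^{-v}$, solutions of sub-critical mass converge,
whereas some solutions of large mass blow up in infinite time (Theorem \ref{TH3}).
\end{enumerate}
The exponential motility was also studied in \cite{JW,BLT}. Later work reached
sub-exponential motilities in the plane \cite{FJ2}, all dimensions
\cite{FSa,FSb,JLZ} and non-monotone motilities \cite{XJ}.

These proofs are long in two places; see the outline in \cite[Section 1]{XJ}.
First, the time-independent bound for $w$ is obtained from an energy estimate,
Sobolev embeddings and the uniform Gronwall lemma, or from a Moser iteration.
Second, the passage from $v$ to $u$ uses an entropy estimate, maximal regularity
and the arguments of \cite{TW}, as in \cite{FJ}, or H\"older estimates and the
theory of evolution operators, as in \cite{JLZ,XJ}. Our purpose is to shorten both
steps. The gain is in the proofs, and we do not present the theorems as new.

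Here is the idea. Write $A=I-\Delta$, $\gamma_0=\gamma(0)$ and $z=\gamma(v)u$. It
is known that $w_t+z\le\gamma_0w$, and we shall see that $v\le2w+K$. Let $M$ be
the maximum of $w$ up to time $T$ and put $\delta=\gamma(2M+K)$. Since
$Aw=u\ge0$, the motility can be replaced by the constant $\delta$:
\[
w_t+\delta Aw\le\gamma_0w,\qquad\text{whence}\qquad
w(t)\le e^{\gamma_0}e^{-\delta A}A^{-1}u(t-1).
\]
In the plane, the norm of $e^{-\delta A}A^{-1}:L^1\to L^\infty$ is only of order
$|\log\delta|$. Conservation of mass thus gives $M\le C+C|\log\gamma(2M+K)|$, and
this bounds $M$. For the second step we show that
\[
\Phi=\log\io uz+C\|v\|_{H^1}^2+C'\io uw
\]
satisfies $\Phi'+\Phi\le C''$. This bounds $u$ in $L^2$, and the standard
iteration of \cite{Al} finishes the proof.

We have not found these two arguments in the literature, but several of their
ingredients are known. Lemma \ref{key} is due to \cite{FJ0,FJ}, and Lemma
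\ref{comp} streamlines the comparisons of \cite{FJ} and \cite[Section 3]{XJ}.
The inequality $z\ge\delta Aw$ enters the local energy estimates of \cite{XJ},
and heat flows of constant diffusivity serve as barriers in the regularity theory
of \cite{BDD}. The estimate of $\io uw$ is the duality estimate of \cite{TW,FJ}.
Planar $L^2$ estimates based on Ladyzhenskaya's inequality are classical for
cross-diffusion systems \cite{LNW}. The closest to ours is that of Jin and Wang
\cite{JW}, who control $v_t$ by a Lyapunov functional when $\gamma$ is exponential
and the mass is sub-critical. Sun and Jiang \cite{SJ} work with the unknown $z$ in
a model with indirect signal production. Everything we use from these papers is
proved below.

Section 2 contains the statements and Section 3 the standard tools. Theorem
\ref{TH1} is proved in Sections 4, 5.1 and 5.2. The remaining parts treat the
companion results: Theorem \ref{TH2} in Section 5.3 and Theorem \ref{TH3} in
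Section 6.

\section{Main Results}
The standing assumptions are
\begin{equation}\label{ini}
(u_0,v_0)\in C^0(\overline\Omega)\times W^{1,\infty}(\Omega),\qquad
u_0\ge0,\quad v_0\ge0,\quad \Lambda:=\io u_0>0,
\end{equation}
and
\begin{gather}
\gamma\in C^3[0,\infty),\qquad\gamma>0,\qquad\gamma'\le0,\tag{A0}\\
\lim_{s\to\infty}\gamma(s)=0.\tag{A1}
\end{gather}
A classical solution on $[0,T)$ is a non-negative solution with
$u,v\in C^0(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$.
We call it bounded if $u$ and $v$ are bounded on $\Omega\times[0,T)$.

\begin{theorem}\label{TH1}
Let $n=2$. Then \eqref{sys} has a unique global classical solution. It is bounded
if
\begin{equation}\tag{A2}
\lim_{s\to\infty}s^k\gamma(s)=\infty\quad\text{for some }k>0,
\end{equation}
and more generally if
\begin{equation}\tag{A2$'$}
\lim_{s\to\infty}\frac{\log\gamma(s)}{s}=0.
\end{equation}
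\end{theorem}

\begin{theorem}\label{TH2}
Let $n=3$ and suppose that
\begin{equation}\tag{A3}
2\gamma'(s)^2\le\gamma(s)\gamma''(s)\quad\text{for all }s>0.
\end{equation}
Then \eqref{sys} has a unique global classical solution, and it is bounded.
\end{theorem}

For $\gamma(v)=e^{-v}$, the equilibria of mass $\Lambda$ are the solutions of
\begin{equation}\label{steady}
-\Delta v_s+v_s=u_s=\frac{\Lambda e^{v_s}}{\io e^{v_s}}\ \text{ in }\Omega,
\qquad\partial_\nu v_s=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{theorem}\label{TH3}
Let $n=2$ and $\gamma(v)=e^{-v}$. Put $\Lambda_c=8\pi$ if $\Omega$ is a disc and
$(u_0,v_0)$ is radial, and $\Lambda_c=4\pi$ otherwise.
\begin{enumerate}[\rm(i)]
\item If $\Lambda<\Lambda_c$, the solution is bounded and converges in
$C^2(\overline\Omega)$, as $t\to\infty$, to a solution of \eqref{steady}.
\item For each $\Lambda\in(8\pi,\infty)\setminus4\pi\mathbb N$ there are data
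\eqref{ini} of mass $\Lambda$ for which the $L^\infty$ norms of $u(t)$, $v(t)$ and
$(I-\Delta)^{-1}u(t)$ all tend to infinity as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.3 of \cite{FJ}. Boundedness under
{\rm(A2$'$)} was first shown in \cite{FJ2}. In {\rm(ii)}, the last two norms have
a true limit, where \cite{FJ} states a $\limsup$.
\end{remark}

\section{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and
$\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$. The letters $C,c$ denote positive
constants independent of time.

We start from the usual local theory, which is obtained by a fixed point argument;
see \cite[Lemma 2.1]{JKW} and \cite[Proposition 2.1]{JLZ}, or
\cite[Theorem 3.1]{FJ} for this formulation.

\begin{theorem}\label{local}
Problem \eqref{sys} has a unique classical solution on a maximal interval
$[0,\Tm)$, and $\io u(t)=\Lambda$ there. If $\Tm<\infty$, then $u$ is unbounded on
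$\Omega\times[0,\Tm)$.
\end{theorem}

Let $A=I-\Delta$ with Neumann boundary conditions, and let $S(t)=e^{-tA}$. The
operators $S(t)$ and $A^{-1}=\int_0^\infty S(r)\,dr$ are symmetric, preserve order
and are contractions on $L^\infty$. We need the familiar bounds
\cite[Lemma 1.3]{Win}
\begin{gather}
\|S(t)f\|_\infty\le C(1+t^{-\frac n2})e^{-t}\|f\|_1,\label{S1}\\
\|\nabla S(t)f\|_4\le C(1+t^{-\frac12-\frac n8})e^{-t}\|f\|_2,\qquad
\|\nabla S(t)f\|_4\le C\|\nabla f\|_4.\label{S2}
\end{gather}
Duhamel's formula
\begin{equation}\label{duh}
v(t)=S(t)v_0+\int_0^tS(t-s)u(s)\,ds
\end{equation}
shows that $v\in C^0([0,\Tm);H^1(\Omega))$. Hence all the functionals
differentiated below are continuous at $t=0$.

\section{The Upper Bound of $v$ by Comparison}
In this section $n\ge1$ is arbitrary. Set
\[
w=A^{-1}u\ge0,\qquad z=\gamma(v)u\ge0,\qquad\gamma_0=\gamma(0),
\]
and use (A1) to fix $K\ge\|v_0\|_\infty$ with $\gamma(K)\le\frac12$.

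\begin{lemma}\label{key}
On $\Omega\times(0,\Tm)$,
\begin{equation}\label{wt}
0\le w_t+z\le\gamma_0w.
\end{equation}
In particular, $w(t)\le e^{\gamma_0(t-s)}w(s)$ for $0\le s\le t$, and
$w(t)\le e^{\gamma_0t}\|u_0\|_\infty$.
\end{lemma}
\begin{proof}
Applying $A^{-1}$ to $u_t=z-Az$ gives $w_t+z=A^{-1}z$. Now use
$0\le z\le\gamma_0u$.
\end{proof}

\begin{lemma}\label{comp}
We have $v\le2w+K$ on $\Omega\times[0,\Tm)$.
\end{lemma}
\begin{proof}
By \eqref{wt}, the function $\phi=v-2w-K$ satisfies
\[
\phi_t+A\phi=-u-2w_t-K\le(2\gamma(v)-1)u.
\]
Where $\phi>0$ we have $v>K$, so the right-hand side is non-positive there.
Testing with $\phi_+$ gives $\ddt\|\phi_+\|_2^2\le0$, and $\phi_+(0)=0$.
\end{proof}

The next lemma is the source of the time-independent bounds in Theorems \ref{TH1}
and \ref{TH2}.

\begin{lemma}\label{freeze}
For $T<\Tm$ let $M=\max_{\overline\Omega\times[0,T]}w$ and $\delta=\gamma(2M+K)$.
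Then, with $C$ depending only on $\Omega$,
\begin{equation}\label{M}
M\le e^{\gamma_0}\Big(\|u_0\|_\infty
+C\Lambda\int_\delta^\infty(1+r^{-\frac n2})e^{-r}\,dr\Big).
\end{equation}
\end{lemma}
\begin{proof}
For $t\le1$, Lemma \ref{key} gives $w(t)\le e^{\gamma_0}\|u_0\|_\infty$. Up to
time $T$ we have $\gamma(v)\ge\delta$ by Lemma \ref{comp}. Thus
$z\ge\delta u=\delta Aw$, and \eqref{wt} implies
\[
w_t+\delta Aw\le\gamma_0w.
\]
For $1\le t\le T$, the comparison principle on $[t-1,t]$ now yields
\[
w(t)\le e^{\gamma_0}S(\delta)w(t-1)
=e^{\gamma_0}\int_\delta^\infty S(r)u(t-1)\,dr.
\]
It remains to apply \eqref{S1} with $\|u(t-1)\|_1=\Lambda$.
\end{proof}

\begin{corollary}\label{wbd}
Suppose that $n=2$ and {\rm(A2$'$)} holds, or that $n=3$ and
$\gamma(s)\ge c(1+s)^{-k}$ for some $k<2$. Then $w$ is bounded on
$\Omega\times[0,\Tm)$.
\end{corollary}
\begin{proof}
The integral in \eqref{M} is at most $C(1+|\log\delta|)$ for $n=2$ and at most
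$C(1+\delta^{-1/2})$ for $n=3$. Hence
\[
M\le C+C|\log\gamma(2M+K)|\qquad\text{or}\qquad M\le C+C(1+2M+K)^{k/2},
\]
respectively, with $C$ independent of $T$. Both right-hand sides are $o(M)$ as
$M\to\infty$, so $M$ is bounded independently of $T$.
\end{proof}

\section{Global Existence and Boundedness}
In the three lemmas of this section, $n\in\{2,3\}$ and we assume that
\begin{equation}\label{H}
w\text{ is bounded on }\Omega\times[0,\Tm),
\end{equation}
whether or not $\Tm$ is finite. By Lemma \ref{comp}, $v$ is then bounded too. So
$|\gamma'(v)|\le C$ and $\delta\le\gamma(v)\le\gamma_0$ for some fixed $\delta>0$.

\subsection{A Priori Estimates}
The positive quantity $y=\io uz=\io\gamma(v)u^2$ is comparable to both
$\|u\|_2^2$ and $\|z\|_2^2$. Since $u_t=\Delta z$, it satisfies
\begin{equation}\label{y}
y'+2\|\nabla z\|_2^2=\io\gamma'(v)v_tu^2.
\end{equation}
It is enough to bound $y$, by the classical iteration of \cite{Al}.

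\begin{lemma}\label{moser}
If \eqref{H} holds and $y$ is bounded, then $u$ is bounded on
$\Omega\times[0,\Tm)$.
\end{lemma}
\begin{proof}
As $\frac12+\frac n8<1$, \eqref{S2} and \eqref{duh} give $\|\nabla v\|_4\le C$.
Let $p\ge4$ and $f=u^{p/2}$. Testing the first equation with $pu^{p-1}$, we find
\[
\ddt\|f\|_2^2+\frac{4(p-1)}p\io\gamma(v)|\nabla f|^2
=-2(p-1)\io\gamma'(v)f\,\nabla f\cdot\nabla v .
\]
We use $\|f\|_4\le\|f\|_6^{9/10}\|f\|_1^{1/10}$, the embedding $H^1\subset L^6$
and Young's inequality. With $C$ independent of $p$, they give
\[
\ddt\|f\|_2^2+2\delta\|f\|_{H^1}^2\le Cp\|f\|_4\|f\|_{H^1}
\le\delta\|f\|_{H^1}^2+Cp^{20}\|f\|_1^2.
\]
Thus $\ddt\|u\|_p^p+\delta\|u\|_p^p\le Cp^{20}\|u\|_{p/2}^p$, and the numbers
$m_p=\max\{\|u_0\|_\infty,\sup_t\|u(t)\|_p\}$ satisfy
$m_p\le(Cp^{20})^{1/p}m_{p/2}$. Since $m_2<\infty$ and the product of these
factors over $p=4,8,16,\dots$ converges, $\sup_t\|u(t)\|_\infty<\infty$.
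\end{proof}

\subsection{The Two-dimensional Case}
\begin{lemma}\label{2d}
If $n=2$ and \eqref{H} holds, then $y$ is bounded.
\end{lemma}
\begin{proof}
By Ladyzhenskaya's inequality $\|z\|_4^2\le C\|z\|_2\|z\|_{H^1}$, the right-hand
side of \eqref{y} is at most
\[
C\|v_t\|_2\|z\|_4^2\le2\|z\|_{H^1}^2+C\|v_t\|_2^2\|z\|_2^2.
\]
Hence, for some $C_1>0$,
\begin{equation}\label{logy}
(\log y)'\le C_1(1+\|v_t\|_2^2).
\end{equation}
Next we square the equation $v_t+Av=u$ and integrate. Since
$\|v\|_{H^1}\le\|Av\|_2$,
\[
\ddt\|v\|_{H^1}^2+\|v\|_{H^1}^2+\|v_t\|_2^2\le\|u\|_2^2\le\frac y\delta.
\]
By the symmetry of $A^{-1}$ and \eqref{wt},
\[
\ddt\io uw=2\io uw_t\le2\gamma_0\io uw-2y.
\]
Moreover $\io uw\le\Lambda\|w\|_\infty\le C$. Therefore
$E=\|v\|_{H^1}^2+\delta^{-1}\io uw\ge0$ satisfies
\begin{equation}\label{E}
E'+E+\|v_t\|_2^2\le C-\frac y\delta.
\end{equation}
Put $\Phi=\log y+C_1E$. When we add $C_1$ times \eqref{E} to \eqref{logy}, the
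terms in $v_t$ cancel, and
\[
\Phi'+\Phi\le C+\log y-\frac{C_1}\delta\,y\le C'.
\]
So $\log y\le\Phi\le\max\{\Phi(0),C'\}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH1}.}
If $\Tm$ were finite, Lemma \ref{key} would give \eqref{H}. Then $u$ would be
bounded by Lemmas \ref{2d} and \ref{moser}, contrary to Theorem \ref{local}. Hence
$\Tm=\infty$. Condition (A2) implies (A2$'$), and under (A2$'$) Corollary
\ref{wbd} gives \eqref{H}. Lemmas \ref{comp}, \ref{2d} and \ref{moser} then bound
$v$ and $u$.\qed

\begin{remark}
Let the second equation be $\tau v_t+Av=u$ with $\tau>0$, and weaken {\rm(A1)} to
$\tau\lim_{s\to\infty}\gamma(s)<1$. Choose $K\ge\|v_0\|_\infty$ with
$\tau\gamma(K)<1$. Lemma \ref{comp} then holds with $(1-\tau\gamma(K))^{-1}$ in
place of $2$, and only constants change in the rest of the proof of Theorem
\ref{TH1}.
\end{remark}

\subsection{The Three-dimensional Case}
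Let $h=1/\gamma$, so that $u=h(v)z$ and $h'\ge0$. Since
$h''=(2\gamma'^2-\gamma\gamma'')/\gamma^3$, condition (A3) says that $h''\le0$.
We use the functional $y+\|u\|_2^2$ of \cite{FJ}. When it is written in terms of
$z$, the cross terms cancel exactly.

\begin{lemma}\label{3d}
If {\rm(A3)} and \eqref{H} hold, then $y$ is bounded.
\end{lemma}
\begin{proof}
Insert $\gamma'(v)u^2=-h'(v)z^2$ and $v_t=\Delta v-v+u$ in \eqref{y}, and
integrate by parts. This gives the first of the two identities
\begin{align*}
y'+2\|\nabla z\|_2^2&=2\io z\nabla z\cdot\nabla h(v)
+\io h''(v)z^2|\nabla v|^2+\io h'(v)(v-u)z^2,\\
\ddt\|u\|_2^2&=-2\io z\nabla z\cdot\nabla h(v)-2\io h(v)|\nabla z|^2 .
\end{align*}
The second comes from testing $u_t=\Delta z$ with $2u$. Adding them, we see that
$Y=y+\|u\|_2^2\le C\|z\|_2^2$ obeys
\[
Y'+Y\le C\|z\|_2^2-2\|\nabla z\|_2^2\le C'\|z\|_1^2\le C'\gamma_0^2\Lambda^2.
\]
Here we used Ehrling's inequality
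$\|z\|_2^2\le\varepsilon\|\nabla z\|_2^2+C_\varepsilon\|z\|_1^2$. Hence $Y$ is
bounded.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH2}.}
Concavity gives $h(s)\le h(0)+h'(0)s$, so Corollary \ref{wbd} with $k=1$ yields
\eqref{H}. By Lemmas \ref{comp}, \ref{3d} and \ref{moser} the solution is bounded,
and by Theorem \ref{local} it is global.\qed

\section{The Critical Mass for $\gamma(v)=e^{-v}$}
Now let $n=2$ and $\gamma(v)=e^{-v}$. The solution is global by Theorem \ref{TH1},
and $u>0$ for $t>0$ by the strong maximum principle. Set
\[
\F(u,v)=\io u\log u+\frac12\|v\|_{H^1}^2-\io uv,\qquad
\D=4\|\nabla\sqrt z\|_2^2+\|v_t\|_2^2.
\]
Testing the two equations with $\log z=\log u-v$ and $v_t$ gives
\begin{equation}\label{lyap}
\ddt\F(u,v)=-\D.
\end{equation}
We also use
\[
J(\phi)=\frac12\|\phi\|_{H^1}^2-\Lambda\log\io e^\phi,\qquad
U[\phi]=\frac{\Lambda e^\phi}{\io e^\phi}.
\]
The critical points of $J$ on $H^1(\Omega)$ are the solutions $v_s$ of
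\eqref{steady}. Whenever $\io u=\Lambda$,
\begin{equation}\label{split}
\F(u,v)=J(v)+\Lambda\log\Lambda+\io u\log\frac u{U[v]}.
\end{equation}

As in \cite{FJ}, we rely on three classical results that do not concern the
evolution problem.

\medskip\noindent
(a) \emph{The Moser--Trudinger inequality} \cite{CY,NSY}. For $\varepsilon>0$ and
$\phi\in H^1(\Omega)$,
\[
\log\io e^{|\phi|}\le\Big(\frac1{2\Lambda_c}+\varepsilon\Big)\|\nabla\phi\|_2^2
+C_\varepsilon(1+\|\phi\|_1).
\]
Here $\Lambda_c=4\pi$ in general, and $\Lambda_c=8\pi$ for radial $\phi$ on a disc.

\medskip\noindent
(b) \emph{Compactness of equilibria} \cite[Theorem 1]{SS0}. If
$\Lambda\notin4\pi\mathbb N$, the solutions of \eqref{steady} form a bounded set
in $L^\infty(\Omega)^2$.

\medskip\noindent
(c) \emph{The \L ojasiewicz--Simon inequality} \cite{Chill,FM}. Let $J$ be a real
analytic function on a Hilbert space $X$. Let $v_s$ be a critical point at which
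$J''(v_s):X\to X^*$ is Fredholm of index zero. Then there are
$\theta\in(0,\frac12]$ and $\sigma,C>0$ such that
\[
|J(\phi)-J(v_s)|^{1-\theta}\le C\|J'(\phi)\|_{X^*}
\quad\text{whenever }\|\phi-v_s\|_X<\sigma.
\]

Our $J$ meets the hypotheses of (c) on $X=H^1(\Omega)$. Indeed, by (a) the series
$\sum_j\io\phi^j/j!$ converges uniformly on bounded sets of $X$, so $J$ is
analytic. Also, $J''(v_s)$ is a compact perturbation of the isomorphism
$A:X\to X^*$.

\subsection{Boundedness and Convergence with Sub-critical Mass}
In the plane, $A^{-1}$ maps $L\log L$ into $L^\infty$. This well-known fact lets
us go directly from an entropy bound to \eqref{H}.

\begin{lemma}\label{ent}
We have $\|w\|_\infty\le C+C\io u\log_+u$.
\end{lemma}
\begin{proof}
For $r\le1$, split $u$ at the level $r^{-1/2}$. By \eqref{S1},
\[
\|S(r)u\|_\infty\le r^{-1/2}+\frac Cr\int_{\{u>r^{-1/2}\}}u .
\]
By Fubini's theorem, the integral of the right-hand side over $r\in(0,1)$ is
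$2+2C\io u\log_+u$. For $r\ge1$ we have $\|S(r)u\|_\infty\le C\Lambda e^{-r}$.
Now use $w=\int_0^\infty S(r)u\,dr$.
\end{proof}

\begin{lemma}\label{sub}
If $\Lambda<\Lambda_c$, the solution is bounded.
\end{lemma}
\begin{proof}
We bound the entropy as in \cite{NSY}. Radial symmetry is preserved by uniqueness,
and $\|v\|_1\le\|v_0\|_1+\Lambda$. Choose $\beta>1$ and $\varepsilon>0$ with
$\Lambda\beta(\frac1{2\Lambda_c}+\varepsilon)\le\frac12$. Jensen's inequality and
(a) give
\[
\beta\io uv-\io u\log u\le\Lambda\log\Big(\frac1\Lambda\io e^{\beta v}\Big)
\le\frac\beta2\|\nabla v\|_2^2+C.
\]
Hence $(1-\frac1\beta)\io u\log u\le\F(u,v)+C\le\F(u_0,v_0)+C$. Since
$u\log_+u\le u\log u+e^{-1}$, Lemma \ref{ent} yields \eqref{H}. Lemmas \ref{comp},
\ref{2d} and \ref{moser} complete the proof.
\end{proof}

The following lemma holds for any mass and serves both parts of Theorem \ref{TH3}.

\begin{lemma}\label{omega}
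Suppose that $\liminf_{t\to\infty}\|v(t)\|_\infty<\infty$. Then there are a
solution $(u_s,v_s)$ of \eqref{steady} and times $\tau_k\to\infty$ such that
$(u,v)(\tau_k)\to(u_s,v_s)$ in $L^2\times H^1$. Moreover, $\F(u,v)$ decreases to
$\F(u_s,v_s)$.
\end{lemma}
\begin{proof}
Take $t_k\to\infty$ with $\|v(t_k)\|_\infty\le C$. At these times $\io uv\le C$,
so $\F\ge-C$ and $\io u\log u\le\F(u_0,v_0)+C$. The first bound and \eqref{lyap}
give $\int_0^\infty\D<\infty$. The second, with Lemmas \ref{ent}, \ref{key} and
\ref{comp}, bounds $v$ on $[t_k,t_k+1]$ uniformly in $k$. Choose $\tau_k$ in this
interval with $\D(\tau_k)\to0$.

We now work at the times $\tau_k$ and pass to subsequences. Since
$\|\sqrt z\|_2^2\le\Lambda$ and $\|\nabla\sqrt z\|_2\to0$, the functions $\sqrt z$
tend to a constant in $H^1\subset L^4$. So $z$ tends to a constant $z_s$ in $L^2$.
Thus $Av=e^vz-v_t$ is bounded in $L^2$, and $v$ tends to some $v_s$ weakly in
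$H^2$, hence in $H^1$ and uniformly. It follows that $u\to u_s=z_se^{v_s}$ in
$L^2$, with $Av_s=u_s$ and $\io u_s=\Lambda$. By elliptic regularity this is a
classical solution of \eqref{steady}. Finally, $\F$ is continuous under
convergence in $L^2\times H^1$ and monotone in time.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{TH3}(i).}
By Lemma \ref{sub}, only the convergence remains. The use of a
\L ojasiewicz--Simon inequality for this purpose goes back to \cite{FLP}; the
splitting \eqref{split} lets us manage with the smooth version (c).

Since $u$ is bounded, so is $\nabla v$ for positive times bounded away from zero.
Standard H\"older estimates for $u$, followed by Schauder estimates for $v$ and
then for $u$ \cite{Lie}, show that $\{(u,v)(t):t\ge1\}$ is relatively compact in
$C^2(\overline\Omega)^2$.

Take $(u_s,v_s)$ and $\tau_k$ from Lemma \ref{omega}. Put
$H(t)=\F(u,v)-\F(u_s,v_s)$, which decreases to $0$, and write $U=U[v]$. We have
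$u-U=e^v(z-\bar z)$, where $\bar z$ is the mean of $z$ with weight $e^v$. As $v$
and $z$ are bounded, Poincar\'e's inequality gives
$\|u-U\|_2^2\le C\|\nabla z\|_2^2\le C\D$. Consequently
\[
\io u\log\frac uU\le\io\frac{(u-U)^2}U\le C\D,\qquad
\|J'(v)\|_{X^*}\le\|u-U-v_t\|_2\le C\sqrt\D.
\]
By compactness there is $\rho>0$ such that $t\ge1$ and $\|v(t)-v_s\|_2\le\rho$
imply $\|v(t)-v_s\|_{H^1}<\sigma$. At such times, \eqref{split} and (c) give
$H\le C\D^{1/(2-2\theta)}+C\D$. Since $H$ is bounded and $\theta\le\frac12$, this
implies $H^{1-\theta}\le C\sqrt\D$. Then \eqref{lyap} yields
\[
\|v_t\|_2\le\sqrt\D\le-C\ddt H^\theta.
\]
(If $H$ reaches zero, then $\D=0$ afterwards and the inequality is trivial.)
For large $k$ we have $\|v(\tau_k)-v_s\|_2+CH(\tau_k)^\theta<\rho$. Integration
and a continuity argument then show that
\[
\|v(t)-v_s\|_2\le\|v(\tau_k)-v_s\|_2+CH(\tau_k)^\theta
\quad\text{for all }t\ge\tau_k.
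\]
Letting $k\to\infty$, we get $v(t)\to v_s$ in $L^2$, hence in $C^2$. Now
$U\to u_s$ uniformly, and $\io u\log(u/U)\to0$ by \eqref{split}. So every limit
point of $u(t)$ in $C^2$ has mass $\Lambda$ and zero entropy relative to $u_s$,
and therefore equals $u_s$.\qed

\subsection{Infinite-time Blowup with Super-critical Mass}
As in \cite{HW,SS1,FJ}, we start below the energy of every equilibrium. A
truncated logarithm provides such data.

\medskip
\noindent\textbf{Proof of Theorem \ref{TH3}(ii).}
By (b), there is $F_*\in\R$ with $\F(u_s,v_s)\ge F_*$ for all solutions of
\eqref{steady}. Fix a disc $B_R(q)\subset\Omega$ and, for $L>0$, define
\[
v_0(x)=4\min\Big\{L,\ \log_+\frac R{|x-q|}\Big\},\qquad u_0=U[v_0].
\]
These data satisfy \eqref{ini}. With $C$ independent of $L$,
\[
\|\nabla v_0\|_2^2=32\pi L,\qquad\|v_0\|_2\le C,\qquad
\io e^{v_0}\ge\pi R^2e^{2L}.
\]
By \eqref{split}, $\F(u_0,v_0)\le2(8\pi-\Lambda)L+C$, which is below $F_*$ for
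large $L$. For such data the conclusion of Lemma \ref{omega} is impossible, so
$\|v(t)\|_\infty\to\infty$. The other two limits follow from
$\|v\|_\infty\le2\|w\|_\infty+K\le2\|u\|_\infty+K$.\qed

\end{document}
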